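\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{plain}
\newtheorem{thm}[exa]{Theorem}
\newtheorem{lem}[exa]{Lemma}
\newtheorem{cor}[exa]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{exa}\noindent\textbf{\theexa}\ \,}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dis}{\mathrel{\triangle}}
\let\phi=\varphi

\begin{document}
\title{On surjections that preserve complementarity of subspaces in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V'$ be a vector space of countably infinite dimension over a finite or
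countable division ring, and let $\cG'$ be the set of its subspaces of infinite
dimension and codimension. Let $\cG$ be the set of subspaces $Y\cong V/Y$ of an
arbitrary vector space $V$. We show that every surjection $\cG\to\cG'$ taking
complementary subspaces to complementary subspaces is induced by a semilinear
bijection $V\to V'$. Neither injectivity nor the converse implication is
assumed, and surjectivity can be weakened. For countable spaces of infinite
dimension this answers a question of Blunck and Havlicek.
\end{abstract}

\section{Introduction}

Our aim is to show that the semilinear bijections between countable vector
spaces of infinite dimension can be recognized by the preservation of
complements in one direction. Let $V$ be a left vector space over a field $K$,
which need not be commutative. Following \textsc{A.~Blunck} and
\textsc{H.~Havlicek} \cite{BH}, we write $\cG$ for the set of subspaces $Y$ with
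$Y\cong V/Y$, and $Y\dis Z$ if $V=Y\oplus Z$. With this relation, $\cG$ is the
\emph{distant graph} of $V$. Let $\cG'$ arise in the same way from a space $V'$
over $K'$. A mapping $\phi:\cG\to\cG'$ is a \emph{homomorphism} if
\[
  Y\dis Z\ \Rightarrow\ Y^\phi\dis Z^\phi .
\]

The isomorphisms are known. In \cite{BH} adjacency of subspaces is expressed in
terms of $\dis$. By a theorem of \textsc{W.-L.~Chow} \cite{Chow}, it follows for
$4\le\dim V<\infty$ that every isomorphism comes from a semilinear bijection of
$V$ or of its dual onto $V'$. That paper ends with two questions. The first
concerns isomorphisms in infinite dimension. It was settled by
\textsc{L.~Plevnik} \cite{Pl}, who showed that they are induced by semilinear
bijections. The second asks whether, for $\dim V\ge4$, a bijective homomorphism
must be an isomorphism. As noted in \cite{BH}, this is so for
$\dim V=\dim V'=4$. We know of no earlier result on the second question in
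infinite dimension.

We give an affirmative answer when $\dim V'=\aleph_0$ and $K'$ is finite or
countable, and we need much less than bijectivity. Call a homomorphism $\phi$
\emph{dominant} if for every $X\in\cG'$ there is a $Y\in\cG$ such that $\phi$
takes all complements of $Y$ to complements of $X$. Surjective homomorphisms are
dominant. Theorem \ref{thm:main} says that, for such a $V'$ and an arbitrary
$V$, \emph{every dominant homomorphism is induced by a semilinear bijection}.
This statement is false in finite dimension (Example \ref{exa:1}).

The description of adjacency in \cite{BH} involves both $\dis$ and its negation,
so it cannot be applied to homomorphisms. Instead, in Section \ref{se:compl} we
construct subspaces $Z$ such that each vector of $Z^\phi$ is accounted for by a
finite-dimensional part of $Z$. In Section \ref{se:approx} a Baire category
argument turns this information into a semilinear mapping of $V$ onto a quotient
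of $V'$. In Section \ref{se:hom} we lift this mapping to $V'$. Countability is
essential to the method, and we do not settle the question for uncountable $V'$.

\section{Preliminaries}

\para
The word ``countable'' includes ``finite''. Until the end of Section
\ref{se:approx}, both $V$ and $V'$ are countable as sets and of infinite
dimension. Thus $\cG$ consists of the subspaces of infinite dimension and
codimension. The following terms apply to both spaces.

A subspace is \emph{small} if it has finite dimension. There are only countably
many small subspaces. A \emph{cone} is a non-empty union of subspaces. Two cones
are \emph{disjoint} if their intersection is $0$; otherwise they \emph{meet}. For
a subspace $Y$ and a cone $Q$ we write $Y\preceq Q$ if $Y\subseteq Q+F$ for some
small $F$. On subspaces this is a preorder, and \emph{comparable} refers to it.
We write $Y\prec L$ if $Y\preceq L$ and $L\not\preceq Y$. In that case every
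complement of $Y$ meets $L$.

We use two elementary facts without comment. A subspace contained in the union
of two subspaces lies in one of them. A subspace complementary to all
complements of $Y$ equals $Y$.

\begin{lem}\label{lem:avoid}
Let $Y$ be a subspace, $Q$ a cone with $Y\not\preceq Q$, and $G$ small.
\begin{enumerate}
\item If $L$ is a subspace with $Y\not\preceq L$, then $Y\not\preceq Q\cup L$.
\item Every coset of $Y$ contains a vector $z\notin Q+G$. For such a vector,
$(G+Kz)\cap Q=G\cap Q$.
\item If $G$ is disjoint from $Y$ and $Q$, then $Y$ has a complement which
contains $G$ and is disjoint from $Q$.
\item Any two incomparable subspaces have a common complement.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $Y\subseteq(Q+F)\cup(L+F)$ with $F$ small, and choose
$y_0\in Y\setminus(L+F)$. For every $y\in Y$, one of $y$, $y+y_0$ lies outside
$L+F$. Hence $Y\subseteq Q+F+Ky_0$, a contradiction.

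(b) If $v+Y\subseteq Q+G$, then $Y\subseteq Q+G+Kv$. The second assertion holds
because $Q$ is closed under scalar multiplication.

(c) Run through the vectors $v\in V$. Whenever $v\notin Y+G$, replace $G$ by
$G+Kz$ with $z\in v+Y$ as in (b). Then take the union.

(d) Proceed as in (c) for the two subspaces alternately, with the other one in
the role of $Q$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $L\le V$ have infinite codimension and let $\sigma:K\to K'$ be an embedding.
Let $t$ map $(V\setminus L)\cup\{0\}$ into a vector space over $K'$. If $t$ is
$\sigma$-semilinear on every small subspace disjoint from $L$, then it extends
to a $\sigma$-semilinear mapping on $V$.
\end{lem}

\begin{proof}
Put $\tilde t(u)=t(u+w)-t(w)$, where $w\notin L+Ku$. If $w,w'$ are independent
modulo $L+Ku$, then
\[
 t(u+w)+t(w')=t(u+w+w')=t(u+w')+t(w).
\]
Comparing two choices of $w$ with a third, we see that $\tilde t$ is well
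defined. It extends $t$. Additivity follows by using $u_2+w$ for $u_1$ and $w$ for
$u_2$, where $w\notin L+Ku_1+Ku_2$. Homogeneity follows by using $\lambda w$ for
$\lambda u$.
\end{proof}

\para\label{para:ftpg}
We need the fundamental theorem of projective geometry in the form due to
\textsc{Faure}, \textsc{Fr\"olicher} \cite{FF} and \textsc{Havlicek} \cite{Ha};
see also \cite{Fa}. Let $a$ map the points (one-dimensional subspaces) of a space
over $K$ to points of a space over $K'$. Suppose that $p\le q+r$ implies
$a(p)\le a(q)+a(r)$, and that the image of $a$ does not lie in a line. Then $a$ is
induced by an injection which is semilinear with respect to an embedding
$K\to K'$. This injection is unique up to a scalar factor.

\para\label{para:top}
For a subspace $A$ let $\Omega(A)$ be the set of all subspaces containing $A$. A
\emph{window} over $A$ is a $C\in\Omega(A)$ with $\dim(C/A)<\infty$. The countably
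many sets
\[
  \cO(B,C)=\{X\in\Omega(A)\mid X\cap C=B\}\qquad
  (C\text{ a window},\ A\le B\le C)
\]
form a base of a topology. Using an exhausting sequence of windows, we can view
$\Omega(A)$ as a closed subset of a countable product of countable discrete
spaces. So it is a Polish space. If $A$ has infinite codimension, then $\Omega(A)$
has no isolated points, and the subspaces $X\succ A$ of infinite codimension form
a dense $G_\delta$ set. By the modular law,
\begin{equation}\label{eq:mod}
  X\in\Omega(A),\ X\cap C\le B\ \Rightarrow\ X+B\in\cO(B,C).
\end{equation}

If a non-meagre set is a countable union, then one of the parts is dense in some
$\cO(B,C)$. Here $C$ may be enlarged at will, since $\cO(B,C_1)\subseteq\cO(B,C)$
for $C_1\ge C$.

We also use the following selection theorem. If $\Omega_1,\Omega_2$ are Polish
spaces and a Borel set $R\subseteq\Omega_1\times\Omega_2$ projects onto
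$\Omega_1$, then $R$ contains the graph of a continuous mapping defined on a
dense $G_\delta$ subset of $\Omega_1$. This combines the Jankov--von Neumann
theorem with the Baire property of analytic sets
\cite[Theorems 18.1, 21.6 and 8.38]{Ke}.

\para
For the preservation of complementarity or invertibility in both directions see
also \cite{HS} and \cite{PS}. The preservation of adjacency in one direction is
treated in \cite{Hu}, and Grassmannians of infinite-dimensional spaces in
\cite{Pa}. Lemma \ref{lem:avoid} is a variant of \textsc{B.\,H.~Neumann}'s lemma
on coverings by cosets. The idea of making relations modulo finite errors
uniform by continuity and Baire category comes from the theory of automorphisms
of $\mathcal P(\omega)/\mathrm{fin}$; see \textsc{B.~Veli\v{c}kovi\'c} \cite{Ve}.

\section{A construction of complements}\label{se:compl}

\para\label{para:block}
In this section and the next, $\phi$ is a dominant homomorphism. We fix a mapping
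$\psi:\cG'\to\cG$ such that
\begin{equation}\label{eq:dom}
  Z\dis X^\psi\ \Rightarrow\ Z^\phi\dis X .
\end{equation}
If $X\prec X_1$ in $\cG'$, then $X^\psi$ and $X_1^\psi$ have no common complement,
so they are comparable by Lemma \ref{lem:avoid} (d). If $X$ or $X_1$ has the form
$Y^\phi$, then we may use $Y$ in place of $Y^{\phi\psi}$ in this observation.

Let $\cP$ be a non-empty countable set of mutually incomparable elements of
$\cG$; it will be specified in Lemma \ref{lem:tests}. Let $0\ne x\in V'$. We say
that $P\in\cP$ \emph{excludes} $x$ if $x\notin Z^\phi$ for all $Z\dis P$. A small
subspace $G\le V$ \emph{blocks} $x$ if it meets every $P\in\cP$ which excludes $x$.
An element $Z\in\cG$ is \emph{regular} if it is incomparable with all $P\in\cP$ and
every non-zero vector of $Z^\phi$ is blocked by a small subspace of $Z$.

\begin{lem}\label{lem:gen}
Let $Y\in\cG$ be incomparable with all elements of $\cP$. Let $Q$ be a cone and $H$
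a subspace of codimension at most one such that
\[
  P\not\preceq Q\quad\text{and}\quad P+H=V\qquad\text{for all }P\in\cP\cup\{Y\}.
\]
Let $G_0\le H$ be small and disjoint from $Y$ and $Q$. Then there is a regular $Z$
with $G_0\le Z\le H$, $Z\cap Q=0$ and $Z\dis Y$. The same holds if $Y$ is omitted
throughout.
\end{lem}

\begin{proof}
We construct an increasing sequence of triples $(G,\cY,Q_1)$. Here $G\le H$ is
small, $\cY\subseteq\cP\cup\{Y\}$ is finite, $Q_1$ is the union of $Q$ and finitely
many small subspaces, and $G$ is disjoint from $Q_1$ and from each member of
$\cY$. We start with $(G_0,\{Y\},Q)$, or with $(G_0,\emptyset,Q)$ if $Y$ is omitted.
Each of the following countably many tasks is performed infinitely often. The
vectors $z$ exist by Lemma \ref{lem:avoid} (a) and (b).

(1) Let $P\in\cP\cup\{Y\}$ and $v\in V$. If $P\in\cY$ and $v\notin G+P$, then adjoin
to $G$ a vector $z\in(v+P)\cap H$ outside
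$G+\bigl(Q_1\cup\bigcup(\cY\setminus\{P\})\bigr)$. Note that $(v+P)\cap H$ is a
coset of $P\cap H$, and that $z\notin G+P$.

(2) Let $0\ne x\in V'$. If $G$ does not block $x$, then add to $\cY$ an element of
$\cP$ which excludes $x$ and is disjoint from $G$.

(3) Let $P\in\cP$. Adjoin to $G$ a vector $z\in H$ outside
$G+(Q_1\cup P\cup\bigcup\cY)$. Then add to $Q_1$ an $n$-dimensional subspace of $P$
disjoint from $G$, where $n$ is the number of the current step.

Let $Z$ be the union of all $G$. By (3), $Z$ is incomparable with every $P\in\cP$;
in particular, $Z\in\cG$. By (1), $Z$ is a complement of every subspace which ever
enters $\cY$. Hence, by (2), each $x\ne0$ either is blocked by a subspace of $Z$ or
lies outside $Z^\phi$.
\end{proof}

Unless stated otherwise, this lemma is applied with $H=V$ and $G_0=0$.

\begin{lem}\label{lem:tests}
One can choose $\cP$, $W\in\cG$ and $A_0\in\cG'$ such that $W+P$ has finite
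codimension for all $P\in\cP$, and such that every $X\in\cG'$ with $A_0\preceq X$
has the following properties:
\begin{enumerate}
\item $W\preceq X^\psi$.
\item $X^\psi$ meets every small subspace which blocks a vector of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $V=U\times U$ and $U=\bigoplus_{n\ge1}U_n$, where $U_n\ne0$ is small and
has endomorphisms $g_s$, $s\in\{0,1\}^n$, with invertible differences. For infinite
$K$ take right multiplications on $U_n=K$; for finite $K$ take multiplications in
an extension field of degree $n$. For $\alpha\in\{0,1\}^{\mathbb N}$ let
$W_\alpha\in\cG$ be the graph of $\bigoplus_n g_{\alpha|n}$. If $\alpha\ne\beta$,
then $W_\alpha\cap W_\beta$ is small and $W_\alpha+W_\beta$ has finite codimension.

(ii) Fix $\alpha$ and $Z\dis W_\alpha$. Choose $B\le Z^\phi$ with
$0\prec B\prec Z^\phi$, and put $A_\alpha=W_\alpha^\phi\oplus B$. Let $\cX_\alpha$ be
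the set of all $X\in\cG'$ with $A_\alpha\preceq X$. For $X\in\cX_\alpha$ we have
$W_\alpha^\phi\prec X\succ B\prec Z^\phi$. By \ref{para:block}, consecutive members
of the sequence
\[
  W_\alpha,\quad X^\psi,\quad B^\psi,\quad Z
\]
are comparable. No element of $\cG$ is comparable with both $W_\alpha$ and $Z$.
Hence either $W_\alpha\prec X^\psi\succ B^\psi\prec Z$, or all three signs are
reversed. The last sign does not depend on $X$. So either $W_\alpha\prec X^\psi$ for
all $X\in\cX_\alpha$, or $X^\psi\prec W_\alpha$ for all $X\in\cX_\alpha$. Let $I$ be
an uncountable set of indices for which the same alternative holds. By (i),
$X^\psi$ and $X_1^\psi$ are incomparable whenever $X\in\cX_\alpha$ and
$X_1\in\cX_\beta$ for distinct $\alpha,\beta\in I$.

(iii) For $0\ne x\in V'$ and small $G\le V$ let $I(x,G)$ be the set of all
$\beta\in I$ for which some $X\in\cX_\beta$ satisfies $x\in X$ and $G\cap X^\psi=0$.
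There are countably many pairs $(x,G)$. So some $\alpha\in I$ belongs to no finite
set $I(x,G)$. Put $W=W_\alpha$ and $A_0=A_\alpha$.

For each pair with $\alpha\in I(x,G)$ choose an index $\beta\ne\alpha$ in $I(x,G)$,
using different indices for different pairs, and choose a corresponding
$X\in\cX_\beta$. Let $\cP$ consist of the resulting subspaces $X^\psi$. They are
mutually incomparable. The one chosen for $(x,G)$ is disjoint from $G$, and it
excludes $x$ by \eqref{eq:dom}. This proves (b).

(iv) Suppose that the second alternative of (ii) holds on $I$. Then Lemma
\ref{lem:gen} applies to $Y=W$ and $Q=A_0^\psi\prec W$. It gives a regular complement
$Z_1$ of $W$ disjoint from $A_0^\psi$. By (b), $Z_1^\phi\cap A_0=0$. This is absurd,
since $Z_1^\phi\dis W^\phi$ and $W^\phi\prec A_0$. So the first alternative holds,
and the remaining assertions follow.
\end{proof}

\para
We fix these data. A \emph{test} is an $X\in\cG'$ with $A_0\preceq X$. A subspace
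$L\le V$ is \emph{large} if $W\preceq L$ and $L$ has infinite codimension. Large
subspaces are incomparable with all $P\in\cP$, and $X^\psi$ is large for every test
$X$. We record three rules.
\begin{itemize}
\item[(R1)] A small subspace disjoint from each of finitely many large subspaces
lies in a regular subspace with the same property.
\item[(R2)] If $Z$ is regular, $X$ is a test and $Z\cap X^\psi=0$, then
$Z^\phi\cap X=0$.
\item[(R3)] If $A$ is a test and a large subspace $M$ meets all regular
complements of $A^\psi$, then $A^\psi\preceq M$.
\end{itemize}
Here (R1) and (R3) follow from Lemma \ref{lem:gen}, and (R2) from Lemma
\ref{lem:tests} (b). The subspace in (R1) is built one basis vector at a time. By
Lemma \ref{lem:avoid} (a), each new vector may also be required to lie outside a
large subspace depending on the previous ones.

\section{A semilinear approximation}\label{se:approx}

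\para
If $G$ blocks $x$, then $G$ meets $X^\psi$ for every test $X$ through $x$, but the
intersection may vary with $X$. The next lemma removes this dependence.

\begin{lem}\label{lem:Psi}
There are a window $B$ over $A_0$, a subspace $N\ge B$ of finite codimension in
$V'$, and an inclusion-preserving mapping $\Psi$ from
\[
  \cE=\{E\mid B\le E\le N,\ \dim(E/B)<\infty\}
\]
to the set of large subspaces containing $W$, with the following properties:
\begin{enumerate}
\item If $G$ blocks $x\in N\setminus B$, then $G$ meets $\Psi(B+K'x)$.
\item For every $E\in\cE$ and every small $F\le V$ there are $C\in\cE$ with $C\ge E$
and $v\in V$ such that $v\notin\Psi(E_1)+F$ for all $E_1\in\cE$ with $E_1\cap C=E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider the pairs $(X,M)\in\Omega(A_0)\times\Omega(W)$ such that $X$ is a test,
$M$ is large, and $M$ meets every small subspace which blocks a vector of $X$. They
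form a Borel set. It contains $(X,X^\psi+W)$ for every test $X\ge A_0$. By
\ref{para:top}, it contains the graph of a continuous mapping
$\Theta:\cD\to\Omega(W)$, where $\cD$ is a dense $G_\delta$ subset of $\Omega(A_0)$.
In particular, for small $F$ and $G$ the subspace $G\cap(\Theta(X)+F)$ is a locally
constant function of $X\in\cD$.

(ii) We claim that $\cD\cap\Omega(A)$ is dense in the closed set $\Omega(A)$ for
comeagre many $A\in\Omega(A_0)$. Fix a dense open set $\cU$ and a basic set
$\cO(B,C)$. It suffices to find a dense open set of subspaces $A$ for which
$\Omega(A)$ either misses $\cO(B,C)$ or intersects $\cO(B,C)\cap\cU$.

Consider any $\cO(B_1,C_1)$ with $C_1\ge C$. If $B_1\cap C\not\le B$, then all its
elements satisfy the first alternative. Otherwise
$\cO(B+B_1,C_1)\subseteq\cO(B,C)$ by \eqref{eq:mod}. The former set contains some
$\cO(B_2,C_2)\subseteq\cU$ with $C_2\ge C_1$. Every $A\in\cO(B_1,C_2)$ then satisfies
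the second alternative, since $A+B_2\in\cO(B_2,C_2)$. This proves the claim.

(iii) Let $A$ be a test as in (ii), and let $X\in\cD\cap\Omega(A)$, $X\ne A$. If $Z$
is a regular complement of $A^\psi$, then $Z^\phi$ meets $X$, whence $Z$ meets
$\Theta(X)$. So $A^\psi\preceq\Theta(X)$ by (R3). For each small $F_0$ the condition
\begin{equation}\label{eq:uniform}
  A^\psi\le\Theta(X)+F_0
\end{equation}
is closed in $X$. By Baire's theorem in $\cD\cap\Omega(A)$, there are $F_0$ and a
basic set $\cO(B_0,C_0)$ with $A\cap C_0\le B_0$ such that \eqref{eq:uniform} holds
for all $X\in\cD\cap\Omega(A)\cap\cO(B_0,C_0)$.

There are countably many triples $(F_0,B_0,C_0)$. So one triple serves for a set
$\cA$ of tests as in (ii) which is dense in some $\cO(B_1,C_1)$ with $C_1\ge C_0$.
Put $B=B_0+B_1$ and $\cO=\cO(B,C_1)$. Then $\cO\subseteq\cO(B_0,C_0)$. Choose $N$ with
$N\cap C_1=B$ and $N+C_1=V'$, and define
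\[
  \Psi(E)=\bigcap\{\Theta(X)+F_0\mid X\in\cD\cap\cO,\ X\ge E\}\qquad(E\in\cE).
\]
The family on the right is non-empty, since $\cO(E,E+C_1)\subseteq\cO$. So $\Psi(E)$
is large and contains $W$, and $\Psi$ preserves inclusion.

(iv) We prove (a). As $x\notin C_1$, we have $B_1+K'x\in\cO(B_1,C_1)$. Take a
sequence $A_1,A_2,\ldots$ in $\cA$ converging to $B_1+K'x$, with $x\in A_i$ for all
$i$. Each $G\cap A_i^\psi$ is non-zero. Since $G$ is small,
\[
  S:=\bigcap_j\ \sum_{i\ge j}(G\cap A_i^\psi)\ne0.
\]
Let $X\in\cD\cap\cO$ contain $x$. Choose a window $C\ge C_1$ such that
$G\cap(\Theta(\cdot)+F_0)$ is constant on $\cD\cap\cO(X\cap C,C)$. For all but
finitely many $i$ we have $A_i\cap C\le X$. By \eqref{eq:mod} and (ii), some element
of $\cD\cap\cO(X\cap C,C)$ then contains $A_i$. Now \eqref{eq:uniform} gives
$G\cap A_i^\psi\le\Theta(X)+F_0$. Hence $S\le\Theta(X)+F_0$, and so
$S\le\Psi(B+K'x)$.

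(v) We prove (b). Choose $X\in\cD\cap\cO$ with $X\ge E$, and $v\notin\Theta(X)+F_0+F$.
The latter relation persists on $\cD\cap\cO(X\cap C_2,C_2)$ for some window
$C_2\ge C_1+E$. Put $C=C_2\cap N$. If $E_1\in\cE$ and $E_1\cap C=E$, then
$E_1\cap C_2\le X$. By \eqref{eq:mod}, the elements of $\cO(X\cap C_2,C_2)$ which
contain $E_1$ form a non-empty open set. It intersects $\cD$, whence
$v\notin\Psi(E_1)+F$.
\end{proof}

\begin{thm}\label{thm:T}
There are a window $A_1$ over $A_0$ and a surjection $T:V\to V'/A_1$, semilinear
with respect to an isomorphism $K\to K'$, such that $T(W)=0$ and the following
holds: If $G$ blocks $x\in V'\setminus A_1$, then $T(u)\in K'(x+A_1)$ for some
non-zero $u\in G$.
\end{thm}

\begin{proof}
Take $B$, $N$, $\cE$ and $\Psi$ from Lemma \ref{lem:Psi}. Write $u\sim x$ if $x\in N$
and $u\in\Psi(B+K'x)$.

(i) Let $Q$ be the cone of all $u$ with $u\sim x$ for some $x$. We claim that
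$V\preceq Q$. Otherwise $P\not\preceq Q$ for all $P\in\cP$, because $Q+W=Q$ and $P+W$
has finite codimension. Lemmas \ref{lem:avoid} (a) and \ref{lem:gen} then give a
regular $Z$ disjoint from $Q\cup B^\psi$. A non-zero $x\in Z^\phi\cap N$ lies outside
$B$ by (R2). So $Z$ meets $Q$ by Lemma \ref{lem:Psi} (a), a contradiction.

Lemma \ref{lem:Psi} remains valid if a fixed small subspace is added to all
values of $\Psi$. Hence we may assume that $Q=V$.

(ii) Apply Lemma \ref{lem:Psi} (b) with $E=B$ and $F=0$, and fix the resulting $C$
and $v$. In this proof a bar denotes reduction modulo $C$. We obtain:
\begin{equation}\label{eq:dep}
 u_i\sim x_i\ (1\le i\le k),\ \ v\in\textstyle\sum_i Ku_i\quad\Rightarrow\quad
 \bar x_1,\dots,\bar x_k\text{ are dependent}.
\end{equation}
Call $u$ \emph{exceptional} if for every $E\in\cE$ there is an $x\in N\setminus E$
with $u\in\Psi(C+K'x)$. Let $L$ be spanned by $v$ and the exceptional vectors. Then
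$L\ge\Psi(C)$.

We claim that $L$ is large. Given a small $F$ containing $v$, apply Lemma
\ref{lem:Psi} (b) to $C$ and $F$, obtaining $C'$ and $v'$. Any finitely many
exceptional vectors lie in some $\Psi(C+\sum K'x_i)$ with the $x_i$ independent
modulo $C'$. Hence $v'\notin L+F$, and the claim follows.

Let $u\notin L$, $u\sim x$ and $u+v\sim x'$. Then $\bar x$ and $\bar x'$ are non-zero,
and they are proportional by \eqref{eq:dep}. So the point $a(u):=K'\bar x$ of $N/C$
is well defined, and $a(u+v)=a(u)=a(\lambda u)$ for $\lambda\ne0$. For $C\le E\in\cE$
we note that
\begin{equation}\label{eq:far}
  w\notin\Psi(E)\cup L\ \Rightarrow\ a(w)\not\le E/C.
\end{equation}

(iii) Let $u_1$, $u_2$ and $u_3=u_1-u_2$ lie outside $L$. We show that
\begin{equation}\label{eq:morph}
  a(u_3)\le a(u_1)+a(u_2).
\end{equation}
If $a(u_1)\ne a(u_2)$, then this follows from \eqref{eq:dep}, applied to
$u_1,u_2,u_3+v$. So suppose that $a(u_1)=a(u_2)\ne a(u_3)$. Take any $E\in\cE$, $E\ge C$,
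such that $E/C$ contains these points. By Lemma \ref{lem:avoid} (a), there is a
\[
  w\notin(\Psi(E)\cup L)+Ku_1+Ku_2.
\]
By \eqref{eq:far}, the line $\ell=a(w)+a(u_1)$ meets $E/C$ only in $a(u_1)$. By the
case already treated, $\ell$ contains $a(w+u_1)$ and $a(w+u_2)$. If these two points
were distinct, then $\ell$ would contain $a(u_3)$ as well. So they both equal some
$K'\bar x$, where $x\notin E$ by \eqref{eq:far}. Consequently $u_3\in\Psi(C+K'x)$. As
$E$ can be enlarged at will, $u_3$ is exceptional, a contradiction.

(iv) By \eqref{eq:far}, there is a three-dimensional subspace $U_0$, disjoint from
$L$, whose image under $a$ does not lie in a line. By \eqref{eq:morph} and
\ref{para:ftpg}, $a$ is induced by a semilinear injection on each small $U\ge U_0$
disjoint from $L$. Normalize these injections so that they agree on $U_0$. Then they
belong to one embedding $\sigma:K\to K'$, and any two agree on their common domain.
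Put $L_1=L+U_0$. Lemma \ref{lem:extend} gives a $\sigma$-semilinear mapping
$t:V\to N/C$ with $a(u)=K't(u)$ for all $u\notin L_1$.

Let $u\sim x$ with $\bar x\ne0$, where now $u$ may lie in $L_1$. Choose $E$ with
$\bar x,t(u)\in E/C$, and $w\notin(\Psi(E)\cup L_1)+Ku$. By \eqref{eq:dep}, applied to
$u,w,u+w+v$, the vectors $\bar x$, $t(w)$, $t(u)+t(w)$ are dependent. Since
$t(w)\notin E/C$, we get $t(u)\in K'\bar x$. In particular $t(W)=0$, and Lemma
\ref{lem:Psi} (a) yields:
\begin{equation}\label{eq:t}
  G\text{ blocks }x\in N\setminus C\ \Rightarrow\
  t(u)\in K'\bar x\text{ for some non-zero }u\in G.
\end{equation}
Moreover, for $C\le E\in\cE$ the subspace $t^{-1}(E/C)$ lies in $\Psi(E)\cup L_1$ by
\eqref{eq:far}. Hence it is large.

(v) We show that $\sigma$ is surjective. By the last remark and the addendum to
(R1), there is a regular $Z$, disjoint from $C^\psi$, with a basis whose image under
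$t$ is independent over $K'$. The rank of a matrix does not change under field
extension. So $t$ preserves linear independence on $Z$.

Choose independent $x_1,x_2\in Z^\phi\cap N$. By (R2), $\bar x_1$ and $\bar x_2$ are
independent. By \eqref{eq:t}, we may assume that $\bar x_i=t(z_i)$ with $z_i\in Z$.
For $\lambda\in K'$ there is likewise a non-zero $z\in Z$ with
$t(z)\in K'(\bar x_1+\lambda\bar x_2)$. Then $z=\alpha z_1+\beta z_2$ for some
$\alpha,\beta\in K$, and $\lambda=\sigma(\alpha^{-1}\beta)$.

(vi) Write $t(V)=X/C$. Suppose that $X$ has infinite codimension, so that it is a
test. Take a regular $Z$ disjoint from $X^\psi$ and $\ker t$. A non-zero
$x\in Z^\phi\cap N$ lies outside $X$ by (R2), but inside $X$ by \eqref{eq:t}. Hence $X$
has finite codimension. So there is a window $C_1\ge C$ such that $t$ induces a
surjection $t_1:V\to V'/C_1$.

(vii) It remains to remove the restriction $x\in N$ from \eqref{eq:t}. Let $A\ge C_1$
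be a test, and choose $A^+\ge A$ with $\dim(A^+/A)=\dim(V'/N)+1$. Every complement of
$A$ contains a vector of $(A^+\cap N)\setminus C$. By \eqref{eq:t} and (R3),
\[
  A^\psi\preceq t_1^{-1}(A^+/C_1)\preceq t_1^{-1}(A/C_1).
\]
So there are a small $F$ and a set $\cA$ of tests, dense in some basic subset
$\cO(B_1,A_1)$ of $\Omega(C_1)$, such that $A^\psi\le t_1^{-1}(A/C_1)+F$ for all
$A\in\cA$. Enlarge the window $A_1$ so that $t_1(F)\le A_1/C_1$, and let $T:V\to V'/A_1$
be induced by $t_1$. Then $T(A^\psi)\le(A+A_1)/A_1$ for all $A\in\cA$.

Let $G$ block $x\notin A_1$. Choose a window $C_2\ge A_1+K'x$ with $T(G)\le C_2/A_1$,
and $A\in\cA$ with $A\cap C_2=B_1+K'x$. There is a non-zero $u\in G\cap A^\psi$, and
$T(u)$ lies in $((A+A_1)\cap C_2)/A_1=K'(x+A_1)$.
\end{proof}

\section{Homomorphisms of distant graphs}\label{se:hom}

\begin{thm}\label{thm:main}
Let $V'$ be a vector space of dimension $\aleph_0$ over a countable, not
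necessarily commutative field $K'$. Let $V$ be any vector space over any field $K$.
For a mapping $\phi:\cG\to\cG'$ the following statements are equivalent:
\begin{enumerate}
\item $\phi$ is a surjective homomorphism.
\item $\phi$ is a dominant homomorphism.
\item There is a bijection $f:V\to V'$, semilinear with respect to an isomorphism
$K\to K'$, such that $Y^\phi=f(Y)$ for all $Y\in\cG$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (b) $\Rightarrow$ (c) needs a proof.

(i) In finite dimension any two elements of $\cG$ have a common complement. This
fails in $\cG'$, so dominance forces $\dim V=\infty$. Write $V=U\times U$ with
$U=K\otimes_{K_0}K_1$, where $K_1$ is a commutative extension of degree $\dim V$ of
the prime field $K_0$. The graphs of the right multiplications by elements of $K$
are mutually complementary, and the same holds for $K_1$. A set of mutually
complementary elements of $\cG'$ is countable. Hence $K$ and $K_1$ are countable,
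and so is $V$.

Thus the preceding sections apply. Take $A_1$ and $T$ from Theorem \ref{thm:T}, and
identify $K$ with $K'$ so that $T$ is linear. From now on a bar denotes reduction
modulo $A_1$. Put $J=\ker T$, and $\widehat X=T^{-1}(\overline X)$ for $X\le V'$. Then
$J$ is large, and so is $\widehat X$ for every test $X$. By Theorem \ref{thm:T},
\begin{equation}\label{eq:incl}
  Z\text{ regular},\ Z\cap J=0\ \Rightarrow\ \overline{Z^\phi}\le T(Z).
\end{equation}
Call $Z\in\cG$ \emph{transversal} if $Z\cap J=0$ and $Z+J$ has infinite codimension.
If the small subspace in (R1) is disjoint from $J$, then the regular subspace can be
chosen transversal: just avoid, in addition, a suitable large $J^+\ge J$ with
$J\prec J^+$.

(ii) Let $Y\in\cG$ be incomparable with all $P\in\cP$, and let $Y\not\preceq J$.
Suppose that $\phi$ takes all complements of $Y$ to complements of $X\in\cG'$, and
that $\widehat X$ is large. We claim that $Y\le\widehat X$.

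Otherwise choose one vector from $Y$ and one from each $P\in\cP$, all independent
modulo $\widehat X$. Some hyperplane $H\ge\widehat X$ contains none of them. Lemma
\ref{lem:gen} gives a regular $Z\le H$ with $Z\dis Y$ and $Z\cap J=0$. Then
$Z^\phi+X=V'$. But \eqref{eq:incl} shows that $\overline{Z^\phi}+\overline X\le T(H)$,
and $T(H)$ is a proper subspace because $H\ge J$.

(iii) By \eqref{eq:incl} and (ii), $\overline{Z^\phi}=T(Z)$ for all regular
transversal $Z$. We deduce that
\begin{equation}\label{eq:cone}
  X^\psi=\widehat X\quad\text{for all tests }X\ge A_1\text{ with }A_1\prec X.
\end{equation}
Indeed, a vector $u\in\widehat X\setminus(X^\psi\cup J)$ would lie in a regular
transversal $Z$ disjoint from $X^\psi$. Then $Z^\phi$ would contain an $x$ with
$\bar x=T(u)\ne0$, and $x\in X$ would contradict (R2). So $\widehat X\le X^\psi$. In
particular $X^\psi\not\preceq J$, and (ii) gives equality.

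Now let $Z$ be any transversal subspace. If $X\ge A_1$ and $\overline X$ is a
complement of $T(Z)$, then $Z\dis\widehat X=X^\psi$, whence $Z^\phi\dis X$. Therefore
$Z^\phi\cap A_1=0$ and $\overline{Z^\phi}=T(Z)$. So there is a unique linear bijection
\[
  \tau_Z:Z\to Z^\phi\quad\text{with}\quad\overline{\tau_Z(u)}=T(u).
\]
We have to show that these bijections fit together.

(iv) Fix a hyperplane $A$ of $A_1$. Let $\cX$ be the set of tests $X$ with
$X\cap A_1=A$ and $A_1\prec X$. We claim that
\begin{equation}\label{eq:proper}
  X^\psi\text{ is a proper subspace of }\widehat X\quad\text{for all }X\in\cX.
\end{equation}
Choose a test $X_1\ge A_1$ with $A_1\prec X_1\prec X$. Every complement of $X_1$ meets
$X$. So (R2) and (R3) give $\widehat X_1=X_1^\psi\preceq X^\psi$. Hence
$X^\psi\not\preceq J$, and $X^\psi\le\widehat X$ by (ii). By \eqref{eq:cone},
$\widehat X=(X+A_1)^\psi$. So equality would yield a common complement of $X$ and
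$X+A_1$, which is impossible.

The set $\cX$ is comeagre in the open subset $\cO(A,A_1)$ of $\Omega(A)$. Hence there
are a vector $v$ and a set $\cX_0\subseteq\cX$, contained and dense in some $\cO(B,C)$,
such that
\[
  v\in\widehat X\setminus X^\psi\quad\text{for all }X\in\cX_0.
\]
We may assume that $C\ge A_1$ and $v\in\widehat C$. Then $B\cap A_1=A$ and
$v\in\widehat B$. Choose a linear form $h$ on $V'$ with $h(B)=0$ and $h(A_1)\ne0$. Call
$Z$ \emph{good} if it is regular, transversal and disjoint from $\widehat C$, and put
$h_Z=h\circ\tau_Z$.

(v) We show that, for good $Z_1$ and $Z_2$,
\begin{equation}\label{eq:neq}
  u_1\in Z_1,\ u_2=u_1+v\in Z_2\ \Rightarrow\ h_{Z_1}(u_1)\ne h_{Z_2}(u_2).
\end{equation}
Since $0\ne v\in\widehat C$, both $u_i$ are non-zero. So $x_i:=\tau_{Z_i}(u_i)\notin C$.
We have $x_2-x_1\in B+A_1$. If \eqref{eq:neq} fails, then $x_2-x_1\in B$.

Let $G_i\le Z_i$ block $x_i$. Choose a window $C_1\ge C+Kx_1$ with
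$G_1+G_2\le\widehat C_1$, and $X\in\cX_0$ with $X\cap C_1=B+Kx_1$. Then $x_1,x_2\in X$.
By Lemma \ref{lem:tests} (b) and \eqref{eq:proper},
\[
  0\ne G_i\cap X^\psi\le Z_i\cap\widehat X\cap\widehat C_1
  \le Z_i\cap(\widehat C+Ku_i)=Ku_i.
\]
Thus $u_1,u_2\in X^\psi$, contrary to $v\notin X^\psi$.

(vi) Let $Z,Z'$ be good and $0\ne u\in Z\cap Z'$. Choose $w\in Z$ and $w'\in Z'$ such
that $u,w,w'$ are independent modulo $\widehat C$. There is a good $Z_1$ containing
$u$, $w+v$ and $w'+v$. By \eqref{eq:neq},
\[
  h_{Z_1}(w+v)-h_Z(w)+\lambda\bigl(h_{Z_1}(u)-h_Z(u)\bigr)\ne0
  \quad\text{for all }\lambda\in K.
\]
So $h_Z(u)=h_{Z_1}(u)$, and likewise $h_{Z'}(u)=h_{Z_1}(u)$. Therefore
$\tau_Z(u)-\tau_{Z'}(u)\in A_1\cap\ker h=A$. Every small subspace disjoint from
$\widehat C$ lies in a good subspace. Hence Lemma \ref{lem:extend} gives a linear
mapping $T_A:V\to V'/A$, which lifts $T$, such that
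\begin{equation}\label{eq:TA}
  T_A(u)=\tau_Z(u)+A\qquad(u\in Z)
\end{equation}
for all good $Z$.

(vii) We extend \eqref{eq:TA} to all transversal $Z$. First let $X\in\cX$ and put
$Y=T_A^{-1}(X/A)$. This subspace has codimension at most one in $\widehat X$, so
$Y\not\le\widehat C$. A vector $u\in Y\setminus(X^\psi\cup\widehat C)$ would lie in a
good $Z$ disjoint from $X^\psi$, and $\tau_Z(u)\in X$ would contradict (R2). So
$Y\le X^\psi$. By \eqref{eq:proper}, $X^\psi=Y$ is a hyperplane of $\widehat X$.

Now let $Z$ be transversal, $0\ne u\in Z$ and $x=\tau_Z(u)$. Choose $X\in\cX$ with
$x\in X$ such that $\overline X$ is the sum of $K\bar x$ and a complement of $T(Z)$.
Then $Z\cap\widehat X=Ku$ and $Z+\widehat X=V$. As $Z^\phi$ meets $X$, the subspace $Z$
is not a complement of $X^\psi$. This forces $u\in X^\psi$. So $T_A(u)$ and $x+A$ both
lie in $X/A$. They agree modulo $A_1$, and hence they are equal.

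(viii) The hyperplanes $A$ of $A_1$ have intersection $0$. By (vii), $\tau_Z(u)$ is
therefore independent of the transversal subspace $Z$ through $u$. Lemma
\ref{lem:extend} gives a linear mapping $f:V\to V'$ which extends every $\tau_Z$.

Write $V=U^4$ in such a way that $J=\{(u,0,u,0)\mid u\in U\}$. The subspaces
$U^2\times0$ and $0\times U^2$ are transversal and complementary. Their images under
$\phi$ are complementary, so $f$ is bijective. We identify $V$ with $V'$ by means of
$f$. Then $\phi$ fixes all transversal subspaces.

(ix) Let $Y\in\cG$ with $Y\not\preceq J$, and let $u\notin Y\cup J$. Take
$y_1,y_2,\ldots\in Y$ independent modulo $J+Ku$, and put $J^+=J+\sum_iKy_{2i}$. By
Lemma \ref{lem:avoid} (c), $Y$ has a complement $Z$ which contains $u$ and is
disjoint from $J^+$. This $Z$ is transversal, so $Z\dis Y^\phi$ and $u\notin Y^\phi$.
Hence $Y^\phi\subseteq Y\cup J$. From $Z+J\ne V$ we get $Y^\phi\not\le J$. So
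$Y^\phi\le Y$, and equality holds because $Z$ is a common complement.

Finally, if $Y\preceq J$, then every complement $Z$ of $Y$ satisfies $Z\not\preceq J$
and is therefore fixed by $\phi$. Again $Y^\phi=Y$.
\end{proof}

The theorem also covers surjections which preserve non-complementarity.

\begin{cor}
Let $V$ and $V'$ be as in Theorem \ref{thm:main}. Every surjection $\psi:\cG'\to\cG$
such that $X^\psi\dis X_1^\psi$ implies $X\dis X_1$ is induced by a semilinear
bijection.
\end{cor}

\begin{proof}
Choose $\phi:\cG\to\cG'$ with $Y^{\phi\psi}=Y$ for all $Y$. Then $\phi$ is a
homomorphism satisfying \eqref{eq:dom}. So it is induced by a semilinear
bijection, and $\psi=\phi^{-1}$.
\end{proof}

Some condition on the image is needed in Theorem \ref{thm:main}, as the
homomorphism $Y\mapsto Y\times Y$ shows. The following examples concern the
hypothesis on $V'$.

\begin{exa}\label{exa:1}
Let $V=\mathbb Q^{2m}$ and $V'=\mathbb Q(s)^{2m}$, where $m\ge1$ and $s$ is an
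indeterminate. Extension of scalars is a homomorphism $\cG\to\cG'$ which is not
surjective. It is nevertheless dominant. Each $X\in\cG'$ has a basis of polynomial
vectors whose values at $s=0$ span some $Y\in\cG$. Evaluating a determinant at $s=0$
shows that complements of $Y$ go to complements of $X$.
\end{exa}

\begin{exa}
The hypothesis cannot be moved from $V'$ to $V$, even for bijections. Let $V$ be
countable and of infinite dimension, and let $V'=\mathbb C^{2m}$, $m\ge1$. Choose
complex $m\times m$ matrices $S_Y$, $Y\in\cG$, all of whose entries are algebraically
independent over $\mathbb Q$. Let $X_Y$ be the row space of $(I,S_Y)$. The $X_Y$ are
mutually complementary.

Each $X\in\cG'$ is defined over a finitely generated field, so $X\dis X_Y$ for all
but finitely many $Y$. Choose $Y_X\in\cG$ meeting these finitely many $Y$ and
containing a fixed non-zero vector. There are $2^{\aleph_0}$ candidates for each $X$,
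so we can make $X\mapsto Y_X$ injective. The proof of the Cantor--Bernstein theorem
yields a bijection $\cG\to\cG'$ whose graph consists of pairs of the forms $(Y,X_Y)$
and $(Y_X,X)$. By construction it is a homomorphism. It is not an isomorphism, since
any two elements of $\cG'$ have a common complement.
\end{exa}

We have not been able to decide whether Theorem \ref{thm:main} holds for every $V'$
of infinite dimension. This remains open even for bijections and $V=V'$, for instance
for real spaces of dimension $\aleph_0$ and for spaces of dimension $\aleph_1$ over a
finite field. The first obstacle is that Lemmas \ref{lem:gen} and \ref{lem:tests} treat
the vectors of $V'$ one at a time in a construction of countable length.

\end{document}
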